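\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\eps{\epsilon}
\def\dif{{\mathord{{\rm d}}}}
\def\mC{{\mathbb C}}
\def\mD{{\mathbb D}}
\def\mE{{\mathbb E}}
\def\mN{{\mathbb N}}
\def\mR{{\mathbb R}}
\def\mX{{\mathbb X}}
\def\cF{{\mathcal F}}
\def\sK{{\mathscr K}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Volterra equations in Banach spaces]
{Maximal Solutions and Large Deviations for Stochastic Volterra Equations
in Banach Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

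\begin{abstract}
We give a short proof of X.~Zhang's theorems on maximal solutions and on large
deviations for stochastic Volterra equations with singular kernels and locally
Lipschitz coefficients in $2$-smooth Banach spaces. Both follow from one
contraction estimate in $L^p$, whose constants depend on the noise level $\eps$
only through $\eps p$. A fixed $p$ gives existence and uniqueness, and
$p=1/\eps$ reduces the large deviation principle to the one for Gaussian measures.
The compactness and spatial regularity assumptions of the original theorem, and
its non-explosion assumptions on the stochastic equations, are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two purposes, both concerning the equation
\begin{equation}\label{Eq}
X(t)=g(t)+\int_0^tA(t,s,X(s))\dif s+\int_0^tB(t,s,X(s))\dif W(s)
\end{equation}
in a $2$-smooth Banach space, where $A$ and $B$ are locally Lipschitz in the last
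variable and may be singular in $(t,s)$. The first is to reprove Zhang's theorem
that \eqref{Eq} has a unique maximal solution \cite[Theorem 3.7]{Zh}. The second
is to reprove, under fewer assumptions, his large deviation principle (abbrev.\
LDP) for the small noise version of \eqref{Eq} \cite[Theorem 4.5]{Zh}. The
applications to stochastic partial differential equations in \cite{Zh} rest on
these two theorems. We follow the numbering of the arXiv version.

The theory of equations like \eqref{Eq} goes back to Berger and Mizel \cite{BM}.
Zhang builds the maximal solution from Gripenberg's resolvent kernels \cite{Gr},
a Gronwall lemma of Volterra type, a theorem on measurable solutions, a theorem
on path continuity and a localization. Kalinin \cite{Ka} has recently extended
the resolvent method to random functional coefficients. An exponential weight in
the norm is a well known substitute for Gronwall's lemma. It is due to Bielecki
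\cite{Bi}, and appears for stochastic Volterra equations in \cite{LHH,GP}, among
others. We use it as well, and we truncate before iterating, so that every iterate
is continuous and no moments of $g$ are required.

There are two established routes to the LDP. Azencott's method \cite{Az,Pri},
carried over to finite dimensional Volterra equations by Nualart and Rovira
\cite{NR}, shows that the solution is very likely to be near a controlled path when
the noise is near the control. This estimate is usually obtained from Girsanov's
theorem, a time discretization and exponential inequalities; see also \cite{Pe}
for evolution equations. The weak convergence method starts from the variational
formula of Budhiraja and Dupuis \cite{BD}. Zhang combines it with the theorems of
Yamada--Watanabe, Girsanov and Skorohod and with a compact embedding. Later
versions include \cite{JP} for finite dimensional Volterra systems and \cite{BDS}
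for compact semigroups in Banach spaces. The criterion of \cite{MSZ} shortens the
method, and in \cite{TV} it is applied to variational equations in Hilbert spaces
without a compact embedding. All these versions rely on the variational formula
and on estimates for an equation with random controls.

Our proof follows Azencott's scheme, but his estimate now comes from the lemma that
proves uniqueness. Write the small noise equation as $X_\eps=g+VX_\eps$, and let
$X^h$ be the deterministic path with control $h$. Then $X^h$ solves the same
\emph{stochastic} equation with another free term:
$$
X^h=g+Z_\eps+VX^h,\qquad
Z_\eps(t)=\int_0^tB(t,s,X^h(s))\big[h(s)\dif s-\sqrt\eps\,\dif W(s)\big].
$$
The process $Z_\eps$ is Gaussian and adapted, so we can stop when its norm
reaches $\eta$. After truncation, $V$ is a contraction in $L^{1/\eps}$, uniformly in
$\eps$. Hence, up to that time, $X_\eps-X^h$ is at most $C\sqrt\eta$ in
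$L^{1/\eps}$, and Chebyshev's inequality gives the exponential bound. The choice
$p=1/\eps$ in a martingale inequality with constant $\sqrt p$ is borrowed from work
on small time asymptotics, such as \cite{XZ}. We have not seen the argument above
elsewhere.

Beyond the basic properties of the It\^o integral and Kolmogorov's continuity
criterion, we quote two general results: the Burkholder--Davis--Gundy (abbrev.\ BDG)
inequality with constant of order $\sqrt p$, and the LDP for a Gaussian measure.
No result of \cite{Zh} is used. There is no resolvent kernel, variational formula,
Girsanov transformation, approximation scheme or tightness argument.

One point of the original statement has to be corrected. In
\cite[Definition 3.5]{Zh} a maximal solution satisfies
$\lim_{t\uparrow\tau}\|X(t)\|=\infty$ on $\{\tau<\infty\}$. The construction there
gives this with $\limsup$, and so does ours. With $\lim$ the theorem is false, even
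for scalar deterministic equations (Example \ref{Exa}).

The paper is arranged as follows. Section 2 contains two elementary lemmas and the
two quoted results. In Section 3 we prove the contraction estimate, deduce a
stability lemma, and construct the maximal solution (Theorem \ref{Main}). In
Section 4 we derive the LDP (Theorem \ref{Large}) from the stability lemma.

\vspace{2mm}

\textsc{Convention}: The norms of $\mX$ and $L_2(l^2;\mX)$ are both written
$\|\cdot\|$. We put $\|\xi\|_p:=(\mE\|\xi\|^p)^{1/p}$ and
$|f|_T:=\sup_{t\in[0,T]}\|f(t)\|$, and $\mC_T(\mX)$ is the space of continuous
paths with the norm $|\cdot|_T$. Relations between processes hold almost surely,
for all the indicated times at once. The constant $C$ may vary between occurrences.

\section{Preliminaries}

\subsection{Two classes of kernels}
Let $\triangle:=\{(t,s):0\leq s\leq t\}$ and let $\kappa:\triangle\to\mR_+$ be
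measurable. As in \cite{Zh}, we write $\kappa\in\sK_0$ if for every $T>0$
$$
\esssup_{t\in(0,T)}\int_0^t\kappa(t,s)\dif s<\infty,\qquad
\lim_{r\downarrow0}\,\esssup_{t\in(0,T)}\int_t^{t+r}\kappa(t+r,s)\dif s=0.
$$
We write $\kappa\in\sK_{>1}$ if for every $T>0$ there is $\beta>1$ with
$$
\esssup_{t\in(0,T)}\int_0^t\kappa^\beta(t,s)\dif s<\infty.
$$

\begin{lemma}\label{Ker}
If $\kappa\in\sK_0$ and $T>0$, then
$$
\rho(\mu):=\esssup_{t\in(0,T)}\int_0^te^{-\mu(t-s)}\kappa(t,s)\dif s
\longrightarrow0\quad\mbox{as }\mu\to\infty.
$$
\end{lemma}
\begin{proof}
Let $\delta>0$. There is $r_0>0$ such that, for almost all $t\in(0,T)$, we have
$\int_{t-r}^t\kappa(t,s)\dif s\leq\delta$ for all rational $r\in(0,t\wedge r_0)$.
By monotone convergence the same holds for $r=t\wedge r_0$. Thus
$\rho(\mu)\leq\delta+e^{-\mu r_0}\rho(0)$.
\end{proof}

\subsection{Moment inequalities}
Let $\mX$ be a real separable Banach space which is $2$-smooth, that is,
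$\|x+y\|^2+\|x-y\|^2\leq2\|x\|^2+C_\mX\|y\|^2$ for all $x,y$. Let
$(\Omega,\cF,P;(\cF_t))$ satisfy the usual conditions, and let $W=(W^k)_{k\in\mN}$
be independent $(\cF_t)$-Brownian motions. We denote by $L_2(l^2;\mX)$ the space of
radonifying operators, whose norm dominates the operator norm. For the It\^o
integral of $L_2(l^2;\mX)$-valued processes we refer to \cite{On}.

The following form of the BDG inequality is due to Seidler \cite{Se}, after Pinelis
\cite{Pi}; see also \cite{NV}.

\begin{theorem}\label{BDG}
There is $c\geq1$, depending only on $\mX$, such that for all $p\geq2$, $T>0$ and
progressively measurable $L_2(l^2;\mX)$-valued $\Psi$,
$$
\Big\|\int_0^T\Psi\,\dif W\Big\|_p\leq
c\sqrt p\,\Big\|\Big(\int_0^T\|\Psi\|^2\dif s\Big)^{1/2}\Big\|_p.
$$
\end{theorem}

We also need Kolmogorov's chaining bound with a constant that does not depend on $p$.

\begin{lemma}\label{Kol}
Let $\theta\in(0,1]$ and $p\geq4/\theta$. Let $U(t)$, $t\in[0,T]$, be $\mX$-valued
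random variables with $U(0)=0$ and $\|U(t')-U(t)\|_p\leq K|t'-t|^\theta$. Then $U$
has a continuous version, and
$$
\big\||U|_T\big\|_p\leq C_{\theta,T}\Big(K\sup_{t\in[0,T]}\|U(t)\|_p\Big)^{1/2}.
$$
\end{lemma}
\begin{proof}
As $p\theta>1$, Kolmogorov's criterion gives the continuous version. Put
$m:=\sup_t\|U(t)\|_p$. Let $\xi_n$ be the largest norm of the increments of $U$ over
the $2^n$ dyadic intervals of length $T2^{-n}$. Binary expansion of $t/T$ gives
$|U|_T\leq\sum_{n\geq0}\xi_n$. The $L^p$-norm of each increment is at most $2m$ and
at most $KT^\theta2^{-n\theta}$, hence at most their geometric mean. So
$$
\|\xi_n\|_p\leq2^{n/p}\big(2mKT^\theta2^{-n\theta}\big)^{1/2}
\leq(2mKT^\theta)^{1/2}\,2^{-n\theta/4},
$$
and it remains to sum over $n$.
\end{proof}

\subsection{Large deviations for Gaussian measures}
For a given $T>0$, let $H:=L^2(0,T;l^2)$ and $\mD_N:=\{h\in H:\|h\|_H\leq N\}$. We
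give $\mD_N$ the weak topology, in which it is compact and metrizable. For $k\in H$,
let $W(k):=\int_0^T\langle k(s),\dif W(s)\rangle$ be the Wiener integral.

Schilder's theorem has the following general form \cite{DV}; see
\cite[Section 3.4]{DS} or \cite[Chapter 4]{Le}.

\begin{theorem}\label{Sch}
Let $G$ be a square integrable random variable in a separable Banach space $E$, such
that $\ell(G)$ is a Wiener integral for every $\ell\in E^*$. Then the operator
$\Gamma:H\to E$, $\Gamma k:=\mE[W(k)G]$, is compact. Moreover, with
$J(y):=\inf\{\frac12\|k\|_H^2:\Gamma k=y\}$ and $\inf\emptyset:=\infty$,
$$
\liminf_{\eps\to0}\eps\log P\{\sqrt\eps G\in O\}\geq-\inf_OJ,\qquad
\limsup_{\eps\to0}\eps\log P\{\sqrt\eps G\in F\}\leq-\inf_FJ
$$
for all open $O\subset E$ and closed $F\subset E$.
\end{theorem}

In the language of those references, $G$ is a centred Gaussian vector, and its
Cameron--Martin space is $\Gamma(H)$ with the quotient norm.

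\section{Stochastic Volterra equations with local conditions}

From now on a \emph{process} is $\mX$-valued, adapted and right-continuous. Let $A$ and
$B$ map $\triangle\times\Omega\times\mX$ to $\mX$ and $L_2(l^2;\mX)$ respectively.
For each $t$, they are measurable for the product of the progressive $\sigma$-field
in $(s,\omega)$ and the Borel $\sigma$-field in $x$. We omit $\omega$ from the
notation. The conditions below are to hold for every $R>0$, all $\omega$ and all
$\|x\|,\|y\|\leq R$.

\begin{enumerate}[{\bf (H1)}]
\item $g$ is a continuous process.
\item For some $\kappa_{1,R}\in\sK_{>1}$,
$$\|A(t,s,x)\|+\|B(t,s,x)\|^2\leq\kappa_{1,R}(t,s).$$
\item For some $\kappa_{2,R}\in\sK_0$,
\begin{align*}
\|A(t,s,x)-A(t,s,y)\|&\leq\kappa_{2,R}(t,s)\|x-y\|,\\
\|B(t,s,x)-B(t,s,y)\|^2&\leq\kappa_{2,R}(t,s)\|x-y\|^2.
\end{align*}
\item For $s<t<t'$,
$$\|A(t',s,x)-A(t,s,x)\|+\|B(t',s,x)-B(t,s,x)\|^2\leq\lambda_R(t',t,s),$$
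where $\lambda_R$ is measurable and, for each $T$, there are $C,\gamma>0$ with
$\int_0^t\lambda_R(t',t,s)\dif s\leq C|t'-t|^\gamma$ for $t<t'\leq T$.
\end{enumerate}
These are (H1)$'$--(H4)$'$ of \cite{Zh}, without the moment condition on $g$.

\subsection{The contraction estimate}
Fix $R,T>0$. Let $\pi_Rx:=x$ if $\|x\|\leq R$, and $\pi_Rx:=Rx/\|x\|$ otherwise. This
map is $2$-Lipschitz. For $\eps\geq0$, $h\in H$ and a process $Y$, define
$V=V^R_{\eps,h}$ by
$$
VY(t):=\int_0^tA(t,s,\pi_RY(s))\dif s
+\int_0^tB(t,s,\pi_RY(s))\big[h(s)\dif s+\sqrt\eps\,\dif W(s)\big].
$$
Put $\theta:=\frac12\min(\gamma,1-1/\beta)$, with $\beta$ from {\bf (H2)} and $\gamma$
from {\bf (H4)}. Let $p$ and $M$ satisfy
\begin{equation}\label{Par}
p\geq4/\theta,\qquad\|h\|_H+\sqrt{\eps p}\leq M.
\end{equation}
In this subsection and the next, \emph{the constants $C$ and $\mu$ depend only on
$\mX$, $R$, $T$, $M$ and the kernels.} In particular, they are uniform over all
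$(\eps,h,p)$ satisfying \eqref{Par}.

For progressively measurable $\Phi$ and $\Psi$, the Cauchy--Schwarz inequality and
Theorem \ref{BDG} give
\begin{multline}\label{Bas}
\Big\|\int_0^T\Phi\,\dif s+\int_0^T\Psi\,[h\,\dif s+\sqrt\eps\,\dif W]\Big\|_p\\
\leq\Big\|\int_0^T\|\Phi\|\dif s\Big\|_p
+cM\Big\|\Big(\int_0^T\|\Psi\|^2\dif s\Big)^{1/2}\Big\|_p.
\end{multline}

\begin{lemma}\label{Con}
There is $\mu>0$ such that, with $[Y]:=\sup_{t\in[0,T]}e^{-\mu t}\|Y(t)\|_p$, the
following hold for all processes $Y$ and $Z$.
\begin{enumerate}[(i)]
\item $\|VY(t')-VY(t)\|_p\leq C|t'-t|^\theta$ on $[0,T]$. Hence $VY$ has a
continuous version, which we always use, and $\||VY|_T\|_p\leq C$.
\item $[VY-VZ]\leq\frac12[Y-Z]$.
\item $\big\||VY-VZ|_T\big\|_p\leq C[Y-Z]^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a(t,s):=1_{\{s<t\}}A(t,s,\pi_RY(s))$, and define $b(t,s)$ from $B$ in the
same way. For $0\leq t<t'\leq T$ set
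$$
d(s):=\|a(t',s)-a(t,s)\|+\|b(t',s)-b(t,s)\|^2.
$$
By {\bf (H4)}, $\int_0^td(s)\dif s\leq C|t'-t|^\gamma$. If $t\leq s<u<t'$, comparison
with time $u$ gives
$$
d(s)=\|a(t',s)\|+\|b(t',s)\|^2\leq2\kappa_{1,R}(u,s)+2\lambda_R(t',u,s).
$$
So, by H\"older's inequality, for almost all $u\in(t,t')$,
$$
\int_t^ud(s)\dif s\leq C|t'-t|^{1-1/\beta}+C|t'-t|^\gamma.
$$
Letting $u\uparrow t'$, we find $\int_0^Td(s)\dif s\leq C|t'-t|^{2\theta}$ for every
$\omega$. The case $t=0$ shows that $VY(t')$ is defined for every $t'$. Now (i) follows
from \eqref{Bas} and Lemma \ref{Kol}.

(ii) Let $D:=Y-Z$ and $\kappa:=\kappa_{2,R}$, and let $\rho$ be as in Lemma \ref{Ker}.
By \eqref{Bas}, {\bf (H3)} and Minkowski's inequality, for almost all $t$,
\begin{align*}
\|VY(t)-VZ(t)\|_p&\leq2\int_0^t\kappa(t,s)\|D(s)\|_p\dif s
+2cM\Big(\int_0^t\kappa(t,s)\|D(s)\|_p^2\dif s\Big)^{1/2}\\
&\leq\big(2\rho(\mu)+2cM\rho(2\mu)^{1/2}\big)e^{\mu t}[D].
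\end{align*}
By (i) the left side is continuous in $t$, so the final bound holds for all $t$.
Choose $\mu$ so that the factor in parentheses is at most $\frac12$.

(iii) Apply Lemma \ref{Kol} to $VY-VZ$, using (i) for $K$ and (ii) for the supremum.
\end{proof}

The operator $V$ is local: for a stopping time $\sigma$,
\begin{equation}\label{Loc}
\pi_RY=\pi_{R'}Z\mbox{ on }[0,\sigma)\quad\Longrightarrow\quad
V^R_{\eps,h}Y=V^{R'}_{\eps,h}Z\mbox{ on }[0,\sigma).
\end{equation}
Indeed, for fixed $t$, multiplying the integrands by $1_{\{s<\sigma\}}$ does not
change the integrals on the event $\{t<\sigma\}$, and both sides are continuous in $t$.

\subsection{Existence and stability for the truncated equation}

\begin{lemma}\label{Sta}
\begin{enumerate}[(i)]
\item Let $Y,Z$ be processes, $\sigma$ a stopping time and $\eta\in[0,1]$. If
$\|(Y-VY)-(Z-VZ)\|\leq\eta$ on $[0,T]\cap[0,\sigma)$, then
$$
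\Big\|\sup_{t\leq T,\ t<\sigma}\|Y(t)-Z(t)\|\Big\|_p\leq C\sqrt\eta.
$$
\item There is a unique continuous process $X$ with $X=g+VX$ on $[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Redefine $Z:=Y$ from time $\sigma$ on. By \eqref{Loc}, this affects neither the
assumption nor the conclusion. Now, on all of $[0,T]$,
\begin{equation}\label{Dif}
\|Y-Z\|\leq\eta+\|VY-VZ\|.
\end{equation}
So $[Y-Z]$ is finite by Lemma \ref{Con}(i), and $[Y-Z]\leq\eta+\frac12[Y-Z]$ by Lemma
\ref{Con}(ii). Thus $[Y-Z]\leq2\eta$. Take the supremum in \eqref{Dif} and use Lemma
\ref{Con}(iii).

(ii) Uniqueness is (i) with $\eta=0$. Let $Y_0:=g$ and $Y_{n+1}:=g+VY_n$. By Lemma
\ref{Con}, $[Y_1-Y_0]=[Vg]\leq C$, then $[Y_{n+1}-Y_n]\leq C2^{-n}$, and then
$\||Y_{n+2}-Y_{n+1}|_T\|_p\leq C2^{-n/2}$. Hence $Y_n-g$ converges in
$L^p(\Omega;\mC_T(\mX))$ to a continuous process $X-g$. Lemma \ref{Con}(iii) gives
$VY_n\to VX$ in the same space, so $X=g+VX$.
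\end{proof}

\subsection{Maximal solutions}
Write $V^n:=V^n_{1,0}$. This operator is defined on every $[0,T]$, hence on $\mR_+$.
If $\sigma$ is a stopping time and $Y$ is continuous and adapted on $[0,\sigma)$, we
extend $Y$ by zero and put
$$
\sigma_n:=\sigma\wedge\inf\{t\geq0:\|Y(t)\|\geq n\}.
$$
Then $\sigma_n\uparrow\sigma$. As usual, the integrals in \eqref{Eq} are defined on
$[0,\sigma)$ by localization: on $[0,\sigma_n)$ their sum is $V^nY$.

\begin{definition}\label{Def}
The pair $(Y,\sigma)$ is a \emph{local solution} of \eqref{Eq} if $Y=g+V^nY$ on
$[0,\sigma_n)$ for all $n\in\mN$. It is \emph{maximal} if, in addition, $\sigma>0$ and
$\limsup_{t\uparrow\sigma}\|Y(t)\|=\infty$ almost surely on $\{\sigma<\infty\}$.
\end{definition}

\begin{theorem}\label{Main}
Assume {\bf (H1)}--{\bf (H4)}. Then \eqref{Eq} has a unique maximal solution
$(X,\tau)$. Every local solution $(Y,\sigma)$ satisfies $\sigma\leq\tau$ and $Y=X$ on
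$[0,\sigma)$.
\end{theorem}
\begin{proof}
By Lemma \ref{Sta}(ii), applied for each $T$, there is a continuous process $X_n$ with
$X_n=g+V^nX_n$ on $\mR_+$. Let $\tau_n:=\inf\{t\geq0:\|X_n(t)\|\geq n\}$.

Suppose that $Y$ is continuous and adapted on $[0,\sigma)$, starts from $g(0)$, and
satisfies $Y=g+V^nY$ on $[0,\sigma_n)$. We claim that
\begin{equation}\label{Agr}
Y=X_n\mbox{ on }[0,\sigma_n),\qquad\sigma_n=\sigma\wedge\tau_n.
\end{equation}
The first identity is Lemma \ref{Sta}(i) with $\eta=0$. The second follows from it,
since both paths start from $g(0)$ and are continuous on $[0,\sigma)$.

By \eqref{Loc}, the claim applies to $Y=X_m$ and $\sigma=\infty$ when $m>n$. Thus
$X_m=X_n$ on $[0,\tau_n)$, and $\tau_n$ is the first time that $\|X_m\|\geq n$. In
particular $\tau_n\leq\tau_m$. Define $\tau:=\lim_n\tau_n$, and $X:=X_n$ on
$[0,\tau_n)$. The times $\sigma_n$ attached to $(X,\tau)$ are the $\tau_n$, so
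$(X,\tau)$ is a local solution by \eqref{Loc}. For $n>\|g(0)\|$ we have $\tau_n>0$, and
$\|X(t)\|\to n$ as $t\uparrow\tau_n$ if $\tau_n<\infty$. Hence $(X,\tau)$ is maximal.

For any local solution $(Y,\sigma)$, letting $n\to\infty$ in \eqref{Agr} gives
$\sigma\leq\tau$ and $Y=X$ on $[0,\sigma)$. On $\{\sigma<\tau\}$ the path $Y$ is then
bounded on $[0,\sigma)$. So $\sigma=\tau$ if $(Y,\sigma)$ is maximal.
\end{proof}

The next example shows that $\limsup$ cannot be replaced by $\lim$ in Definition
\ref{Def}. For deterministic Volterra equations this phenomenon was found by
Artstein \cite[Appendix A]{Ar}; see also \cite{He}.

\begin{example}\label{Exa}
Let $\mX=\mR$ and $t_n:=1-2^{-n}$, $n\geq0$. Let $u_n$ be the tent function of height
$n+1$ supported on $[t_n,t_{n+1}]$, and $c_n:=\int_0^1(u_n(s)-n)^+\dif s>0$. Take
$g:=u_0$, $B:=0$ and
$$
A(t,s,x):=\sum_{n\geq0}c_n^{-1}\,u_{n+1}(t)\,1_{[t_n,t_{n+1})}(s)\,(x-n)^+.
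$$
For $|x|\leq R$ only the terms with $n<R$ contribute. Hence all the assumptions of
\cite[Theorem 3.7]{Zh} hold, with constant $\kappa_{i,R}$ and $\lambda_R=C_R|t'-t|$.
Along $X:=\sum_{n\geq0}u_n$, the $n$-th term of $A$ integrates to $u_{n+1}(t)$. So $X$
solves \eqref{Eq} on $[0,1)$, and it is maximal because it is unbounded. But
$X(t_n)=0$ for all $n$. By Theorem \ref{Main}, every local solution is a restriction
of $X$, and so none tends to infinity at the end of its interval.
\end{example}

\section{Large deviations for small noise}

In this section $g$, $A$ and $B$ are non-random and $T>0$ is fixed. Let
$(X_\eps,\tau_\eps)$ be the maximal solution of \eqref{Eq} with $\sqrt\eps B$ in place
of $B$. On $\{\tau_\eps>T\}$ we regard $X_\eps$ as an element of $\mC_T(\mX)$. On
$\{\tau_\eps\leq T\}$ we set $X_\eps:=\partial$, an extra point at infinite distance
from every path. We make one further assumption.

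\begin{enumerate}
\item[{\bf (C)}] For every $h\in H$ there is $X^h\in\mC_T(\mX)$ with
$$
X^h(t)=g(t)+\int_0^tA(t,s,X^h(s))\dif s+\int_0^tB(t,s,X^h(s))h(s)\dif s.
$$
\end{enumerate}
The path $X^h$ is unique, by Lemma \ref{Sta}(i) with $\eps=\eta=0$ and $R$ large. Define
\begin{equation}\label{Rate}
I(f):=\inf\Big\{\tfrac12\|h\|_H^2:\ h\in H,\ X^h=f\Big\},\qquad f\in\mC_T(\mX).
\end{equation}
Freezing the noise coefficient along $X^h$, we put, for $k\in H$,
$$
G_h(t):=\int_0^tB(t,s,X^h(s))\dif W(s),\qquad
\Gamma_hk(t):=\int_0^tB(t,s,X^h(s))k(s)\dif s.
$$
If $R\geq|X^h|_T$, then $G_h=V^R_{1,0}X^h-V^R_{0,0}X^h$ and
$\Gamma_hk=V^R_{0,k}X^h-V^R_{0,0}X^h$. By Lemma \ref{Con}(i), both are continuous and
$|G_h|_T$ is square integrable.

\begin{lemma}\label{Gau}
For $h_1,\dots,h_m\in H$, Theorem \ref{Sch} applies in $E=\mC_T(\mX)^m$ to
$G=(G_{h_1},\dots,G_{h_m})$, and $\Gamma=(\Gamma_{h_1},\dots,\Gamma_{h_m})$.
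\end{lemma}
\begin{proof}
For $x^*\in\mX^*$ we have $x^*(G_h(t))=W(\varphi)$, where
$\varphi(s)=1_{\{s<t\}}B(t,s,X^h(s))^*x^*$. Therefore
$\mE[W(k)x^*(G_h(t))]=\langle\varphi,k\rangle_H=x^*(\Gamma_hk(t))$, which identifies
$\Gamma$. Let $G^{(n)}$ be the piecewise linear interpolation of $G$ with step $T/n$.
For $\ell\in E^*$, the variable $\ell(G^{(n)})$ is a finite sum of Wiener integrals as
above, and it converges to $\ell(G)$ in $L^2$. So $\ell(G)$ is a Wiener integral.
\end{proof}

The next lemma contains Azencott's estimate and its deterministic counterpart.

\begin{lemma}\label{Key}
Let $h\in\mD_N$. There are $C_{h,N}>0$ and $\eps_h>0$ such that the following hold for
all $\eta,\delta\in(0,1]$.
\begin{enumerate}[(i)]
\item If $k\in\mD_N$, $|\Gamma_h(k-h)|_T\leq\eta$ and $C_{h,N}\sqrt\eta<\delta$, then
$|X^k-X^h|_T<\delta$.
\item If $0<\eps\leq\eps_h$, then
$$
P\Big\{|X_\eps-X^h|_T\geq\delta,\ |\sqrt\eps G_h-\Gamma_hh|_T<\eta\Big\}
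\leq\Big(\frac{C_{h,N}\sqrt\eta}{\delta}\Big)^{1/\eps}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $R\geq|X^h|_T+1$, and take $M:=N+1$ in \eqref{Par}. Let $C_{h,N}$ be the
constant in Lemma \ref{Sta}(i). For $V=V^R_{\eps,k}$, let $Y$ be the solution of
$Y=g+VY$ on $[0,T]$. The equation for $X^h$ gives
\begin{equation}\label{Def2}
(X^h-VX^h)-(Y-VY)=\Gamma_h(h-k)-\sqrt\eps G_h.
\end{equation}

(i) Take $\eps=0$ and $p=4/\theta$. Then $Y$ is non-random, as its Picard iterates are.
By \eqref{Def2} and Lemma \ref{Sta}(i) with $\sigma=\infty$, we get
$|Y-X^h|_T\leq C_{h,N}\sqrt\eta<\delta$. So $|Y|_T<R$, the truncation is inactive, and
$Y=X^k$.

(ii) Take $k=0$, $p=1/\eps$ and $\eps_h:=\theta/4$, so that \eqref{Par} holds. Let
$$
\sigma:=\inf\big\{t\in[0,T]:\|\sqrt\eps G_h(t)-\Gamma_hh(t)\|\geq\eta\big\}.
$$
By \eqref{Def2}, Lemma \ref{Sta}(i) and Chebyshev's inequality,
$$
P\big\{|Y-X^h|_T\geq\delta,\ \sigma=\infty\big\}
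\leq\big(C_{h,N}\sqrt\eta/\delta\big)^{1/\eps}.
$$
Note that $\sigma=\infty$ exactly when $|\sqrt\eps G_h-\Gamma_hh|_T<\eta$. Finally, if
$|Y-X^h|_T<\delta$, then $|Y|_T<R$. In that case the construction in Theorem
\ref{Main} gives $\tau_\eps>T$ and $X_\eps=Y$ on $[0,T]$, so $|X_\eps-X^h|_T<\delta$.
\end{proof}

\begin{theorem}\label{Large}
Let $g,A,B$ be non-random, and assume {\bf (H1)}--{\bf (H4)} and {\bf (C)}. Then the
function $I$ in \eqref{Rate} has compact level sets, and for all open $O$ and closed
$S$ in $\mC_T(\mX)$,
\begin{align}
\liminf_{\eps\to0}\eps\log P\{X_\eps\in O\}&\geq-\inf_OI,\label{Low}\\
\limsup_{\eps\to0}\eps\log P\big\{X_\eps\in S\cup\{\partial\}\big\}&\leq-\inf_SI.\label{Upp}
\end{align}
\end{theorem}
\begin{proof}
\emph{Level sets.} Each $\Gamma_h$ is compact by Lemma \ref{Gau}, hence continuous
from $\mD_N$ to $\mC_T(\mX)$. By Lemma \ref{Key}(i), $h\mapsto X^h$ is then continuous
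on $\mD_N$. So $K_N:=\{X^h:h\in\mD_N\}$ is compact, and so is
$\{I\leq N^2/2\}=\bigcap_{N'>N}K_{N'}$.

\emph{Lower bound.} Let $X^h\in O$, and choose $\delta\in(0,1]$ so that $O$ contains
the open $\delta$-ball around $X^h$. Take $N>\|h\|_H$ and $\eta\in(0,1]$ with
$C_{h,N}\sqrt\eta\leq\delta e^{-N^2/2}$. By Lemma \ref{Key}(ii), for small $\eps$,
$$
P\{X_\eps\in O\}\geq P\big\{|\sqrt\eps G_h-\Gamma_hh|_T<\eta\big\}-e^{-N^2/(2\eps)}.
$$
By Theorem \ref{Sch}, the first term on the right is at least
$\exp\{-(\frac12\|h\|_H^2+o(1))/\eps\}$, so the second is negligible. Optimizing over
$h$ gives \eqref{Low}.

\emph{Upper bound.} We may assume $\inf_SI>0$. Let $0<N^2/2<\inf_SI$. The compact set
$K_N$ does not meet $S$, so its distance from $S$ is at least some $\delta\in(0,1]$.
For each $h\in\mD_N$, choose $\eta_h\in(0,1]$ with
$C_{h,N}\sqrt{\eta_h}\leq\delta e^{-N^2/2}$. The sets
$$
\big\{k\in\mD_N:|\Gamma_h(k-h)|_T<\eta_h\big\},\qquad h\in\mD_N,
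$$
form an open cover of $\mD_N$. Let $h_1,\dots,h_m$ index a finite subcover, and let
$G$ and $\Gamma$ be as in Lemma \ref{Gau}. The closed set
$$
F:=\big\{y\in\mC_T(\mX)^m:|y_i-\Gamma_{h_i}h_i|_T\geq\eta_{h_i}\mbox{ for all }i\big\}
$$
does not meet $\Gamma(\mD_N)$, so $J\geq N^2/2$ on $F$. If $X_\eps\in S\cup\{\partial\}$,
then $|X_\eps-X^{h_i}|_T\geq\delta$ for all $i$. If moreover $\sqrt\eps G\notin F$, the
event in Lemma \ref{Key}(ii) occurs for some $h_i$. Hence, for small $\eps$,
$$
P\big\{X_\eps\in S\cup\{\partial\}\big\}\leq P\{\sqrt\eps G\in F\}+me^{-N^2/(2\eps)}.
$$
By Theorem \ref{Sch}, the left side of \eqref{Upp} is at most $-N^2/2$. Letting
$N^2/2\uparrow\inf_SI$ completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{Large} contains \cite[Theorem 4.5]{Zh}. In the notation of that paper,
(H1)$''$ makes $g$ continuous, (H2)$'$--(H4)$'$ are our {\bf (H2)}--{\bf (H4)}, and
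(C3) includes {\bf (C)}. The rate functions agree, our $h$ being the derivative of the
control used there. It is assumed there that $\tau_\eps>T$ almost surely, so the point
$\partial$ does not occur. We have not used the H\"older or spatial regularity in
(H1)$''$ and (H2)$''$, the compactness condition (C1), or the uniform non-explosion
condition (C2). The uniform bound in (C3) follows from {\bf (C)}, since $K_N$ is
compact. Taking $S=\emptyset$ in \eqref{Upp} also gives
$\eps\log P\{\tau_\eps\leq T\}\to-\infty$.
\end{remark}

\end{document}
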